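\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step \##1} --- #2.}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

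\begin{document}

\title[Flocking hydrodynamics with large velocity variation]{Global regularity of multi-dimensional flocking hydrodynamics with large velocity variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{92D25, 35Q35, 76N10}
\keywords{flocking, alignment, critical thresholds, heavy tails, finite-time breakdown.}

\begin{abstract}
We study the Euler equations with Cucker-Smale alignment in any space dimension. The critical thresholds of He and Tadmor in two dimensions, and of Tadmor in higher dimensions, bound the variation of the initial velocity by a quantity which shrinks as the flock grows. We remove this restriction for influence functions with $\limsup_{r\to\infty}r|\phi'|/\phi<1$. We ask only that the initial velocity vary by at most $\theta\,\phi*\rho_0$ over \emph{unit} distances, where the admissible $\theta$ depends on $\phi$ alone. A pointwise spectral threshold then separates global regularity from finite-time breakdown, up to a window of relative width $O(\theta)$, and this order is optimal. In particular, for $\phi(r)=(1+r^2)^{-\beta/2}$ with $\beta<1$, the single condition $|\nabla\bu_0|\leq\frac{(1-\beta)^2}{25}\,\phi*\rho_0$ yields global regularity. The range of exponents is sharp: if $\beta\geq1$ and the dimension is at least two, no positive constant has this property.
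\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Flocking hydrodynamics}

We are concerned with a density $\rho(x,t)\geq0$ and a velocity field $\bu(x,t)\in\rr^n$ which obey
\begin{equation}\label{eq:CS}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho\bu)=0,\\
&\bu_t+\bu\cdot\nabla\bu=\int\phi(|x-y|)\big(\bu(y,t)-\bu(x,t)\big)\rho(y,t)\dd y,
\end{aligned}\right.\qquad (x,t)\in\rr^n\times\rr_+ .
\end{equation}
This is the large-crowd description \cite{HaT2008} of the Cucker-Smale (CS) model \cite{CS2007}. Dividing the alignment force by $\phi*\rho$ gives the Motsch-Tadmor (MT) model \cite{MT2011}, to which we turn in \S\ref{sec:MT}.

Throughout the paper the influence function $\phi\in C^1([0,\infty))$ is positive and non-increasing, with $\phi(0)=1$ and $|\phi'|_\infty<\infty$. The initial density is bounded and compactly supported, with mass $m_0>0$, and $\bu_0\in C^1\cap W^{1,\infty}(\rr^n)$. We write
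\[
h_0:=\phi*\rho_0,\qquad S_0:=\tfrac12\big(\nabla\bu_0+\nabla\bu_0^\top\big),
\]
and matrices are measured in the Euclidean operator norm.

\subsection{Particle paths and flocking}
The path $X_a(t)=X(a,t)$ which starts at $a\in\rr^n$ with velocity $\bu_0(a)$ solves
\begin{equation}\label{eq:Lag}
X_a'=\bv_a,\qquad \bv_a'=\cA(X_a,\bv_a,t),\qquad
\cA(x,\bv,t):=\int\phi(|x-X_c(t)|)\big(\bv_c(t)-\bv\big)\rho_0(c)\dd c .
\end{equation}
Following Carrillo, Choi and Tadmor \cite{CCT2026}, we take \eqref{eq:Lag} as the starting point. It has a unique global solution, whether or not paths cross, and $|\bv_a(t)|\leq|\bu_0|_\infty$. For labels in $\supp\rho_0$ this is \cite[Theorem 1.1]{CCT2026}. These labels determine $\cA$, and then every path solves an ODE whose field is Lipschitz on the invariant set $\{|\bv|\leq|\bu_0|_\infty\}$. By Gronwall's lemma, the differences
\[
z_{ab}:=X_a-X_b,\qquad \bw_{ab}:=\bv_a-\bv_b=z_{ab}'
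\]
satisfy
\begin{equation}\label{eq:Lip}
|z_{ab}(t)|+|\bw_{ab}(t)|\leq C_T|a-b|,\qquad 0\leq t\leq T .
\end{equation}

Let $D(t)$ and $V(t)$ be the maxima of $|z_{ab}(t)|$ and $|\bw_{ab}(t)|$ over $a,b\in\supp\rho_0$. They obey the standard inequalities $D'\leq V$ and $V'\leq-m_0\phi(D)V$, \cite{HL2009,TT2014,CCT2026}. Suppose that $V_0<m_0\int_{D_0}^\infty\phi$, and define $D_\infty$, $\phi_\infty$ and $\kappa$ by
\begin{equation}\label{eq:Dinf}
m_0\int_{D_0}^{D_\infty}\phi(r)\dd r=V_0,\qquad \phi_\infty:=\phi(D_\infty),\qquad\kappa:=m_0\phi_\infty .
\end{equation}
With $\widetilde D(t):=D_0+\int_0^tV\geq D(t)$, the Ha-Liu functional $V+m_0\int_{D_0}^{\widetilde D}\phi$ is non-increasing. Hence the solution flocks:
\begin{equation}\label{eq:flock}
D(t)\leq D_\infty,\qquad V(t)\leq V_0e^{-\kappa t},\qquad \int_0^\infty V\dd t\leq D_\infty-D_0\leq\frac{V_0}{\kappa}.
\end{equation}

\subsection{Critical thresholds}
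In one dimension, regularity is decided by a pointwise condition. Carrillo, Choi, Tadmor and Tan \cite{CCTT2016}, sharpening \cite{TT2014}, proved that the solution is globally smooth if and only if $u_0'+\phi*\rho_0\geq0$. Neither the size of the flock nor the variation of its velocity plays a role. This was extended to unidirectional flows in \cite{LS2022}, and radially symmetric flows were treated in \cite{Tan2021}. For $\phi\equiv1$ and any $n$, the flow degenerates exactly where $\nabla\bu_0$ has a real eigenvalue below $-m_0$, \cite{LT2002,CT2026}.

The general case is less well understood. For $n=2$, He and Tadmor \cite[Theorem 2.1]{HT2017} obtained global regularity under the conditions
\begin{equation}\label{eq:HT}
\diver\bu_0\geq-\phi*\rho_0,\qquad \lambda_{\max}(S_0)-\lmin(S_0)\leq\frac12m_0\phi_\infty,\qquad V_0\leq\frac{m_0\phi_\infty^2}{4|\phi'|_\infty}.
\end{equation}
Tadmor \cite{Ta2021,Ta2025} reached all dimensions, and general symmetric kernels, with a threshold on $\lmin(S_0)$. In the present setting his theorem requires $V_0\leq m_0\phi_\infty^2/(8|\phi'|_\infty)$; see the account in \cite[\S1]{CT2026}. Global weak solutions under a large-coupling condition are constructed in \cite{CCT2026}. On the super-critical side, Choi and Tadmor \cite{CT2026} prove breakdown when $\lmin(S_0)$ lies sufficiently far below $-m_0$ and the vorticity and $V_0$ are dominated by this compression. As they point out, a gap remains between the two regimes.

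The sub-critical thresholds just quoted measure $V_0$ against the \emph{weakest} interaction in the flock. For the classical influence functions
\begin{equation}\label{eq:power}
\phi(r)=(1+r^2)^{-\beta/2},\qquad\beta>0,
\end{equation}
they require $V_0\lesssim m_0D_0^{-2\beta}$, so a large flock must be almost aligned from the outset. Our purpose is to recover the local character of the one-dimensional theory. We prove the following.
\begin{itemize}
\item For a class of heavy tails which includes \eqref{eq:power} with any $\beta<1$, there is a two-sided pointwise threshold in which $V_0$, $D_0$ and $\phi_\infty$ do not appear (Theorem \ref{thm:main}). It admits $V_0\sim m_0D_0^{1-\beta}$.
\item For $n\geq2$ the range $\beta<1$ cannot be enlarged, the remaining local hypothesis cannot be dropped, and the gap between the two sides has the optimal order (Theorem \ref{thm:sharp}).
\item For arbitrary $\phi$ and $n$ there is an explicit threshold on the flock which contains \eqref{eq:HT}, together with a breakdown criterion (Theorem \ref{thm:general}). The same holds for the MT model (Theorem \ref{thm:MT}).
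\end{itemize}

\subsection{Vacuum and the notion of regularity}\label{sec:vacuum}
A \emph{classical solution} on $[0,T]$ consists of $\bu\in C^1(\rr^n\times[0,T])$, with $\bu$ and $\nabla\bu$ bounded, and of the push-forward $\rho$ of $\rho_0$ by the flow of $\bu$. The velocity equation is required everywhere, vacuum included. The characteristics of such a solution solve \eqref{eq:Lag}. It is therefore unique, $X(\cdot,t)$ is a diffeomorphism, and $F:=\nabla_aX$ has positive determinant.

Conversely, as long as $X(\cdot,t)$ is injective on $\supp\rho_0$, dominated convergence shows that $\cA$ has continuous derivatives in $(x,\bv)$, because a possible corner of $\phi(|\cdot|)$ at the origin affects at most one label. Thus $(X,\bv)$ is $C^1$. If also $|z_{ab}|\geq c_T|a-b|$ for all $a,b\in\rr^n$ and $t\leq T$, with $c_T>0$, then $\bu=\bv\circ X^{-1}$ is a classical solution on $[0,T]$. By \eqref{eq:Lip}, such a lower bound holds for short time, and whenever it holds up to a finite time it persists a little longer with a smaller constant. Finally, Hadamard's global inverse theorem states that a $C^1$ map of $\rr^n$ whose derivative satisfies $|F^{-1}|\leq K$ everywhere is a diffeomorphism; its inverse is then $K$-Lipschitz. We conclude that
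\begin{equation}\label{eq:cont}
\text{the classical solution continues as long as }\ \sup_{a\in\rr^n}|F^{-1}(a,t)|\ \text{ stays bounded.}
\end{equation}

We say that the solution is \emph{globally regular on the flock} if for every $T$ the bound $|z_{ab}|\geq c_T|a-b|$ holds for $a,b\in\supp\rho_0$. In that case $\rho(\cdot,t)$ is bounded and $\bu(\cdot,t)$ is Lipschitz on $\supp\rho(\cdot,t)$, locally uniformly in time, and $(\rho,\rho\bu)$ solves the conservative form of \eqref{eq:CS}.

\section{Cucker-Smale hydrodynamics}

\subsection{Global regularity}
We first need a substitute for the scalar $u_0'+\phi*\rho_0$. For a real $n\times n$ matrix $E$ let
\[
\sigma(E):=\sgn(\det E)\min_{|\xi|=1}|E\xi|,\qquad \se(E):=\min_{s\geq0}\sigma(E+s\II).
\]
The signed least singular value $\sigma$ is continuous and $\sigma(E+s\II)\to\infty$ as $s\to\infty$, so the minimum exists. We have $\se(E)>0$ exactly when $E$ has no eigenvalue in $(-\infty,0]$, and $\se(E)<0$ exactly when $E$ has a negative eigenvalue of odd algebraic multiplicity. Our threshold quantity is
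\[
\se_0(x):=\se\big(\nabla\bu_0(x)+(\phi*\rho_0)(x)\,\II\big).
\]
For $n=1$ it equals $u_0'+\phi*\rho_0$. In any dimension, since $|E\xi|\geq\xi\cdot E\xi$ for unit $\xi$,
\begin{equation}\label{eq:sym}
\se_0\geq\lmin(S_0)+\phi*\rho_0\qquad\text{wherever the right side is non-negative.}
\end{equation}

\begin{thm}[Local critical threshold for Cucker-Smale hydrodynamics]\label{thm:main}
Assume that
\begin{equation}\label{eq:tail}
\limsup_{r\to\infty}\frac{r|\phi'(r)|}{\phi(r)}<1 .
\end{equation}
There exist $\theta_*,C_*>0$ with $C_*\theta_*<1$, depending only on $\phi$, for which the following holds in every dimension. Let $\Lambda:=\sup|\nabla\bu_0|/(\phi*\rho_0)$ be finite, and suppose that for some $\theta\in(0,\theta_*]$
\begin{equation}\label{eq:osc}
|\bu_0(x)-\bu_0(y)|\leq\theta\,(\phi*\rho_0)(x)\qquad\text{whenever }|x-y|\leq1 .
\end{equation}
\textup{(i)} If the data are sub-critical,
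\begin{equation}\label{eq:sub}
\se_0(x)\geq C_*\theta\,(\phi*\rho_0)(x)\qquad\text{for all }x\in\rr^n,
\end{equation}
then \eqref{eq:CS} has a global classical solution, which flocks as in \eqref{eq:flock}. There is $K=K(\phi,\theta,\Lambda)$ such that
\begin{equation}\label{eq:unif}
|\nabla\bu|\leq K\,\phi*\rho,\qquad \rho\leq K^n|\rho_0|_\infty\qquad\text{on }\rr^n\times\rr_+ .
\end{equation}
\textup{(ii)} If the data are super-critical, $\se_0(x)\leq-C_*\theta\,(\phi*\rho_0)(x)$ at some $x\in\rr^n$, then the classical solution breaks down in finite time.
\end{thm}

\begin{cor}[A pointwise criterion]\label{cor:point}
Under \eqref{eq:tail} there is $\theta_0=\theta_0(\phi)>0$ such that
\begin{equation}\label{eq:point}
|\nabla\bu_0(x)|\leq\theta_0\,(\phi*\rho_0)(x)\qquad\text{for all }x\in\rr^n
\end{equation}
implies the existence of a global classical solution. If $r|\phi'(r)|\leq\beta\phi(r)$ for all $r$, with $\beta<1$, one may take $\theta_0=(1-\beta)^2/25$.
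\end{cor}

We discuss the hypotheses before giving the proofs.

\begin{rmk}[on the velocity variation]
Take \eqref{eq:power} with $\beta<1$, and any $\rho_0$ with $m_0=1$, $0\in\supp\rho_0$ and $D_0\geq1$. Then $\phi*\rho_0\geq\frac14D_0^{-\beta}$ for $|x|\leq2D_0$. So Corollary \ref{cor:point} applies to
\[
\bu_0(x)=\tfrac{(1-\beta)^2}{100}\,D_0^{1-\beta}\,\mathbf U(x/D_0)
\]
for \emph{every} $C^1$ field $\mathbf U$ supported in $\{|x|\leq2\}$ with $|\nabla\mathbf U|\leq1$. At fixed mass and fixed $\phi$, and without any symmetry, the admissible variation $V_0\sim D_0^{1-\beta}$ tends to infinity with the size of the flock. The bound in \eqref{eq:HT} tends to zero like $D_0^{-2\beta}$.
\end{rmk}

\begin{rmk}[on the critical threshold]
The size of $\Lambda$ is not restricted. Its finiteness is a far-field condition, which holds for instance if $\bu_0$ is constant outside a compact set. By \eqref{eq:sym}, condition \eqref{eq:sub} follows from the one-sided bound $\lmin(S_0)\geq-(1-C_*\theta)\,\phi*\rho_0$, with no assumption on the spectral gap or the vorticity. It also allows much stronger compression at points where rotation keeps the eigenvalues away from the real axis. Both sides of the threshold are located at the local value $\phi*\rho_0(x)$, rather than at the extreme values $m_0\phi_\infty$ and $m_0$.
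\end{rmk}

The threshold comes from the following lemma on linear ODEs. Its error term does not depend on the size of the initial matrix.

\begin{lem}\label{lem:ODE}
Let $h$ be a $C^1$ scalar function and $N$ a continuous matrix function on $[0,T]$. Assume that $|h'|\leq Q$ and $|N|\leq Q$, where $\int_0^TQ\dd t\leq\delta<h(0)$. Let $F$ solve
\begin{equation}\label{eq:ODE}
(F'+hF)'=NF,\qquad F(0)=\II,\qquad F'(0)+h(0)\II=E,
\end{equation}
and set $p:=e^{-\int_0^Th}$ and $q:=\int_0^Te^{-\int_t^Th}\dd t$. Then for every unit vector $\xi$,
\begin{equation}\label{eq:lower}
|F(T)\xi|\geq\min\Big\{\frac{h(0)-\delta}{h(0)+\delta},\ \big|(p\II+qE)\xi\big|-q\delta\Big\}.
\end{equation}
If the assumptions hold for all $T$ with the same $\delta$, and $\se(E)<-\delta$, then $\det F(T)<0$ for some $T$.
\end{lem}

\begin{proof}
Since $|h-h(0)|\leq\delta$ and $1-p=\int_0^Th(t)e^{-\int_t^Th}\dd t$,
\begin{equation}\label{eq:pq}
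(h(0)-\delta)q\leq1-p\leq(h(0)+\delta)q .
\end{equation}
Integrating $F'+hF=E+\int_0^tNF$ gives
\begin{equation}\label{eq:Duh}
\big|F(T)\xi-(p\II+qE)\xi\big|\leq q\delta\,Y,\qquad Y:=\max_{[0,T]}|F(t)\xi|\geq1 .
\end{equation}
If $Y=1$, this proves \eqref{eq:lower}. If the maximum is attained at $T$, then \eqref{eq:lower} is trivial. Otherwise the maximum is attained at some $t_1\in(0,T)$. The projection $f(t):=Y^{-1}F(t_1)\xi\cdot F(t)\xi$ then satisfies $f(t_1)=Y$, $f'(t_1)=0$ and $(f'+hf)'\geq-QY$. Therefore, for $t\geq t_1$,
\[
f'+hf\geq\Big(h(t_1)-\int_{t_1}^tQ\Big)Y\geq(h(0)-\delta)Y\geq h\,\frac{h(0)-\delta}{h(0)+\delta}\,Y .
\]
It follows that $f(T)\geq\frac{h(0)-\delta}{h(0)+\delta}Y$, and \eqref{eq:lower} holds in this case too.

For the last assertion, note that $p/q$ is continuous in $T$. It tends to $\infty$ as $T\to0$ and, by \eqref{eq:pq}, to $0$ as $T\to\infty$. So we can choose $T$ with $\sigma(E+\frac pq\II)<-\delta$. Let $F_\gamma$ solve \eqref{eq:ODE} with $N$ replaced by $\gamma N$. By \eqref{eq:lower}, $F_\gamma(T)$ is invertible for every $\gamma\in[0,1]$. Hence $\det F_1(T)$ has the sign of $\det F_0(T)=\det(p\II+qE)$, which is negative.
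\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are four steps. The first puts the deformation gradient in the form \eqref{eq:ODE}. The next two bound the total relative displacement of any two particles, and the last applies Lemma \ref{lem:ODE}. Constants $C,C_0,C_1$ depend only on $\phi$.

\step{1}{the dynamics of $F'+(\phi*\rho)F$}
Given a $C^1$ curve $x(t)$, set
\begin{equation}\label{eq:hRQ}
\begin{gathered}
h:=\int\phi(|x-X_c|)\rho_0(c)\dd c,\qquad
R:=\int(\bv_c-x')\otimes\nabla_x\phi(|x-X_c|)\,\rho_0(c)\dd c,\\
Q:=\int\big|\phi'(|x-X_c|)\big|\,|\bv_c-x'|\,\rho_0(c)\dd c .
\end{gathered}
\end{equation}
Then $\partial_\bv\cA=-h\II$ and $\partial_x\cA=R$ at $(x,x',t)$. Moreover $h'=-\Tr R$, which is the identity behind \cite{CCTT2016,HT2017}. Let $N:=R-(\Tr R)\II$. For vectors $\zeta,\eta,\xi$ we have
\[
\big(\zeta\otimes\eta-(\zeta\cdot\eta)\II\big)\xi=(\zeta\otimes\xi-\xi\otimes\zeta)\eta,
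\]
and the antisymmetric matrix on the right has norm at most $|\zeta||\xi|$. Thus
\begin{equation}\label{eq:byQ}
|h'|\leq Q,\qquad|R|\leq Q,\qquad|N|\leq Q .
\end{equation}
Now take $x=X_a$ and differentiate \eqref{eq:Lag} in $a$. While the solution is classical,
\begin{equation}\label{eq:F}
F''+hF'=RF,\qquad\text{that is,}\qquad(F'+hF)'=NF .
\end{equation}
This is \eqref{eq:ODE} with $h(0)=h_0(a)$ and $E=\nabla\bu_0(a)+h_0(a)\II$. Our task is to show that $\int_0^\infty Q\dd t\lesssim\theta h_0(a)$.

\step{2}{an inequality for the influence function}
We claim that there are lengths $L_1\geq L\geq1$ and a number $k<1$ such that
\begin{equation}\label{eq:kernel}
\Big(1+\frac L{L_1}\Big)\big(\phi(s)-\phi(s+r)\big)\leq k\,\frac{L+r}{L+r+s}\,\phi(s)\qquad\text{for }s\geq0,\quad0\leq r\leq2L_1 .
\end{equation}
By \eqref{eq:tail} there are $0<\beta_0<\beta_1<1$ and $r_0\geq1$ such that $r^{\beta_0}\phi(r)$ is non-decreasing on $[r_0,\infty)$. Fix $L\geq1$ with $(r_0/L)^{\beta_1-\beta_0}\leq\phi(r_0)$, and put
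\[
y:=\frac{\max\{s,r_0\}}{L+r+\max\{s,r_0\}} .
\]
If $s\geq r_0$, then $\phi(s+r)/\phi(s)\geq(s/(s+r))^{\beta_0}\geq y^{\beta_1}$. If $s<r_0$, then $y\leq r_0/L$, and again
\[
\phi(s+r)/\phi(s)\geq\phi(r_0+r)\geq\phi(r_0)y^{\beta_0}\geq y^{\beta_1}.
\]
Next, $y\geq y_0:=r_0/(L+2L_1+r_0)$, and by concavity $(1-y^{\beta_1})/(1-y)$ decreases in $y$. Hence
\[
1-\frac{\phi(s+r)}{\phi(s)}\leq\frac{1-y_0^{\beta_1}}{1-y_0}\,(1-y)\leq\frac{1-y_0^{\beta_1}}{1-y_0}\cdot\frac{L+r}{L+r+s}.
\]
This is \eqref{eq:kernel} with
\[
k=\Big(1+\frac L{L_1}\Big)\frac{1-y_0^{\beta_1}}{1-y_0}=1-\Big(\frac{r_0}{2L_1}\Big)^{\beta_1}+O\Big(\frac1{L_1}\Big).
\]
Because $\beta_1<1$, we can fix $L_1$ so large that $k<1$.

We also record that $B:=\sup_r(1+r)|\phi'(r)|/\phi(r)$ is finite. Thus $(1+r)^B\phi(r)$ is non-decreasing, and consequently
\begin{equation}\label{eq:Harnack}
h_0(x)\leq(1+|x-a|)^Bh_0(a)\qquad\text{for all }x,a\in\rr^n .
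\end{equation}

\step{3}{the total relative displacement}
This step uses only \eqref{eq:Lag}, and is valid even if paths cross. Define
\[
W_{ab}(T):=\int_0^T|\bw_{ab}(t)|\dd t,\qquad \ell=\ell(T):=\sup_{|a-b|\leq L_1}\frac{W_{ab}(T)}{L+|a-b|}.
\]
The velocities are bounded, so $\ell$ is continuous in $T$, and $\ell(0)=0$. The quantities $W_{ab}$ satisfy the triangle inequality. Cutting the segment $[a,b]$ into $\lceil|a-b|/L_1\rceil$ equal pieces, we find
\begin{equation}\label{eq:chain}
W_{ab}\leq\Big(1+\frac L{L_1}\Big)\ell\,(L+|a-b|)\qquad\text{for all }a,b\in\rr^n .
\end{equation}
Assume for now that $\ell\leq1/(8L)$. For $t\leq T$ and all $a,b$, \eqref{eq:chain} gives
\begin{equation}\label{eq:dist}
\big||z_{ab}(t)|-|a-b|\big|\leq2\ell\,(L+|a-b|)\leq2L\ell\,(1+|a-b|)\leq\tfrac14(1+|a-b|).
\end{equation}
Since $\phi$ is non-increasing and $(1+r)^B\phi$ is non-decreasing, the weights $\phi_{ab}(t):=\phi(|z_{ab}(t)|)$ satisfy
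\begin{equation}\label{eq:frozen}
(1+C\ell)^{-1}\phi(|a-b|)\leq\phi_{ab}(t)\leq(1+C\ell)\,\phi(|a-b|).
\end{equation}

Fix $a,b$ with $r:=|a-b|\leq L_1$. By \eqref{eq:Lag}, $\bw_{ab}'$ is the integral against $\rho_0(c)\dd c$ of
\[
\phi_{ac}\bw_{ca}-\phi_{bc}\bw_{cb}
=-\phi_{ac}\bw_{ab}+(\phi_{ac}-\phi_{bc})\bw_{cb}
=-\phi_{bc}\bw_{ab}+(\phi_{ac}-\phi_{bc})\bw_{ca}.
\]
For each $c$ we use the form which has the larger damping at $t=0$. Let $c^-$ be the one of $a,b$ which is nearer to $c$ (take $a$ in case of a tie), let $c^+$ be the other one, and put $d_c:=|c-c^-|$. Then $|c-c^+|\leq d_c+r$, and
\begin{equation}\label{eq:w}
\bw_{ab}'=-\Big(\int\phi_{cc^-}\,\rho_0(c)\dd c\Big)\bw_{ab}+\int(\phi_{ac}-\phi_{bc})\,\bw_{cc^+}\,\rho_0(c)\dd c .
\end{equation}
By \eqref{eq:frozen}, the damping coefficient is at least $H/(1+C\ell)$, where
\[
H:=\int\phi(d_c)\rho_0(c)\dd c\geq h_0(a).
\]

To bound the source in \eqref{eq:w}, let $\tilde r:=|z_{ab}(t)|$ and $s:=\min\{|z_{ac}(t)|,|z_{bc}(t)|\}$. From \eqref{eq:dist} and \eqref{eq:frozen} we get $\tilde r\leq2L_1$ and
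\[
L+\tilde r\leq(1+2\ell)(L+r),\qquad L+\tilde r+s\geq(1-4\ell)(L+r+d_c),\qquad\phi(s)\leq(1+C\ell)\phi(d_c).
\]
Since $|\phi_{ac}-\phi_{bc}|\leq\phi(s)-\phi(s+\tilde r)$, inequality \eqref{eq:kernel} yields, uniformly in $t\leq T$,
\[
\Big(1+\frac L{L_1}\Big)|\phi_{ac}-\phi_{bc}|\leq(k+C\ell)\,\frac{L+r}{L+r+d_c}\,\phi(d_c).
\]
On the other hand, $W_{cc^+}\leq(1+L/L_1)\,\ell\,(L+r+d_c)$ by \eqref{eq:chain}. When the last two bounds are multiplied, the factor $L+r+d_c$ cancels. This is the reason why the diameter of the flock does not enter. Integrating the differential inequality for $|\bw_{ab}|$ given by \eqref{eq:w}, we arrive at
\[
\frac{H}{1+C\ell}\,W_{ab}\leq|\bu_0(a)-\bu_0(b)|+(k+C\ell)\,\ell\,(L+r)\,H .
\]
By \eqref{eq:osc} and \eqref{eq:Harnack}, $|\bu_0(a)-\bu_0(b)|\leq(1+L_1)^{B+1}\theta\,h_0(a)\leq C\theta H$. Divide by $(L+r)H$ and take the supremum over $a,b$:
\[
\ell\leq C_0\theta+(k+C_0\ell)\,\ell\qquad\text{whenever }\ell\leq\frac1{8L}.
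\]
Let $\ell_*:=\min\{\frac1{8L},\frac{1-k}{2C_0}\}$, and require $2C_0\theta_*/(1-k)<\ell_*$. Then $\ell\leq\ell_*$ implies $\ell\leq2C_0\theta/(1-k)<\ell_*$. By continuity,
\begin{equation}\label{eq:ell}
\ell(T)\leq\frac{2C_0}{1-k}\,\theta\qquad\text{for all }T\geq0 .
\end{equation}

\step{4}{the threshold}
Along the path $X_a$, use $|\phi'(r)|\leq B\phi(r)/(1+r)$ together with \eqref{eq:chain}--\eqref{eq:frozen} and \eqref{eq:ell}. For every $T$,
\[
\int_0^TQ\dd t\leq C\int\frac{\phi(|a-c|)}{1+|a-c|}\,W_{ac}(T)\,\rho_0(c)\dd c\leq C_1\theta\,h_0(a)=:\delta .
\]
Decrease $\theta_*$ so that $C_1\theta_*\leq\frac13$, and set $C_*:=2C_1$. Then $\delta\leq\frac13h_0(a)$, and Lemma \ref{lem:ODE} applies to \eqref{eq:F} for as long as the solution is classical.

In case (ii) there is a label with $\se(E)\leq-2\delta<-\delta$. If the classical solution were global, the lemma would give $\det F<0$ at some time, which is impossible.

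In case (i) we have $\se(E)\geq2\delta$ and $|E|\leq(\Lambda+1)h_0$ at every label. These two bounds and \eqref{eq:pq} give, respectively, the two entries of the maximum in
\[
|(p\II+qE)\xi|-q\delta\geq\max\big\{q\delta,\ 1-(\Lambda+3)qh_0\big\}\geq\frac{C_1\theta}{\Lambda+4}.
\]
For the last inequality, use the first entry if $qh_0\geq1/(\Lambda+4)$ and the second otherwise. The first entry in \eqref{eq:lower} is at least $\frac12$. Thus $|F^{-1}|\leq(\Lambda+4)/(C_1\theta)$, and the solution is global by \eqref{eq:cont}.

Finally, $qh_0\leq\frac32$ and $q\delta\leq\frac12$ by \eqref{eq:pq}, so \eqref{eq:Duh} implies $|F|\leq3\Lambda+5$. The first equation in \eqref{eq:F} then gives
\[
|F'|\leq|\nabla\bu_0(a)|+(3\Lambda+5)\delta\leq(2\Lambda+2)h_0(a).
\]
Along the path we have $\nabla\bu=F'F^{-1}$, $\rho=\rho_0/\det F$ and $\phi*\rho\geq\frac23h_0(a)$, whence \eqref{eq:unif}. Since \eqref{eq:tail} forces $\int^\infty\phi=\infty$, the flocking estimates \eqref{eq:flock} hold for any $V_0$.
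\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
By \eqref{eq:Harnack}, condition \eqref{eq:point} implies \eqref{eq:osc} with $\theta=2^B\theta_0$. By \eqref{eq:sym}, it implies $\se_0\geq(1-\theta_0)h_0$. Theorem \ref{thm:main} therefore applies when $\theta_0$ is small.

For the explicit constant we repeat the argument of Step \#3 at the level of derivatives. While the solution is classical, let $\ell:=\sup_a\int_0^T|F'(a,t)|\dd t$. It is continuous in $T$ by \eqref{eq:Lip}. Suppose that $\ell\leq(1-\beta)/10$. Then $|F-\II|\leq\ell$, and integration along segments gives $W_{ac}\leq\ell|a-c|$. Hence $|z_{ac}|/|a-c|\in[1-\ell,1+\ell]$. Since $r\phi(r)$ is non-decreasing and $|\phi'|\leq\beta\phi/r$,
\[
h\geq\frac{h_0(a)}{1+\ell},\qquad\int_0^TQ\dd t\leq\frac{\beta\ell}{(1-\ell)^2}\,h_0(a).
\]
By \eqref{eq:F}, $|F'|'\leq-h|F'|+(1+\ell)Q$. We integrate in time and use $\big(\frac{1+\ell}{1-\ell}\big)^2\leq1+5\ell$ to obtain
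\[
\ell\leq(1+\ell)\theta_0+\beta\ell\Big(\frac{1+\ell}{1-\ell}\Big)^2\leq\frac{11}{10}\theta_0+\frac{1+\beta}2\,\ell .
\]
With $\theta_0=(1-\beta)^2/25$ this gives $\ell\leq\frac{11}{125}(1-\beta)<\frac1{10}(1-\beta)$. So the bound on $\ell$ persists, $|F^{-1}|\leq\frac{10}9$, and \eqref{eq:cont} applies.
\end{proof}

\begin{rmk}[on the method]
When $n=1$ the matrix $N$ vanishes, and \eqref{eq:F} is the Lagrangian form of the conservation law of \cite{CCTT2016}; see also \cite{LLST2022}. Choi and Tadmor \cite{CT2026} detect breakdown by comparing $F$ with an affine function of the initial velocity gradient and following the sign of its determinant, and Lemma \ref{lem:ODE} builds on that idea. The splitting \eqref{eq:w} is related to the contraction arguments for $V(t)$ in \cite{MT2014}, and the use of a two-point modulus recalls \cite{KNV2007}. The main new ingredient is Step \#3, where the modulus is imposed on the \emph{time integral} of the relative velocity. Each pair is then allowed to align at its own rate $H$, and the slowest rate $\kappa$ is never used.
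\end{rmk}

\subsection{Fast alignment}
The solutions of Theorem \ref{thm:main}(i) approach a traveling profile, as do those of \cite[\S2.2]{HT2017}. Indeed, for $a\in\supp\rho_0$, \eqref{eq:flock} gives $h\geq\kappa$ and $Q\leq m_0|\phi'|_\infty V_0e^{-\kappa t}$. Since $F$ and $F^{-1}$ are uniformly bounded, \eqref{eq:F} implies
\[
\max_{\supp\rho(\cdot,t)}|\nabla\bu(\cdot,t)|\lesssim(1+t)e^{-\kappa t}.
\]
The mean velocity $\bar\bu=m_0^{-1}\int\bv_a\rho_0(a)\dd a$ is conserved, and $|\bv_a-\bar\bu|\leq V(t)$ on $\supp\rho_0$. So $X(\cdot,t)-t\bar\bu$ converges there, uniformly and at an exponential rate, to a map $X_\infty$. This map is bi-Lipschitz because the maps $X(\cdot,t)$ are uniformly so. Consequently $\rho(\cdot+t\bar\bu,t)$ converges weakly to the push-forward of $\rho_0$ by $X_\infty$, which is a bounded density.

\subsection{General influence functions}
Without \eqref{eq:tail}, we can still combine Lemma \ref{lem:ODE} with the flocking estimates \eqref{eq:flock}.

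\begin{thm}[Explicit critical threshold on the flock]\label{thm:general}
Let $n\geq1$ and $V_0<m_0\int_{D_0}^\infty\phi$. Let $\Omega_0$ be the convex hull of $\supp\rho_0$, and assume that
\begin{equation}\label{eq:delta0}
\delta_0:=m_0|\phi'|_\infty(D_\infty-D_0)<\min_{\Omega_0}\phi*\rho_0 .
\end{equation}
This holds in particular if $|\phi'|_\infty V_0<m_0\phi_\infty^2$.\\
\textup{(i)} If $\lmin(S_0)+\phi*\rho_0\geq\delta_0$ on $\Omega_0$, then the solution is globally regular on the flock.\\
\textup{(ii)} If $\se_0(x)<-\delta_0$ at some $x\in\supp\rho_0$, then the classical solution breaks down in finite time.
\end{thm}

\begin{rmk}[on the conditions of He and Tadmor]
Under \eqref{eq:HT} we have $\delta_0\leq|\phi'|_\infty V_0/\phi_\infty\leq\kappa/4$, while on $\Omega_0$
\[
\lmin(S_0)+h_0=\tfrac12\diver\bu_0-\tfrac12\big(\lambda_{\max}(S_0)-\lmin(S_0)\big)+h_0\geq\tfrac12h_0-\tfrac14\kappa\geq\tfrac14\kappa .
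\]
So part (i) covers all data which satisfy \eqref{eq:HT}. It also dispenses with the bound on the spectral gap and with the restriction to $n=2$.

The comparison has to be made on the flock, where the bound $\phi*\rho\geq\kappa$ used in \cite{HT2017} is available. Conditions \eqref{eq:HT} alone do not control the distant vacuum when $\phi$ vanishes at infinity. To see this, keep the flock at rest and let $\bu_0$ be a small divergence-free field, supported far away, with $\nabla\bu_0=\operatorname{diag}(\epsilon,-\epsilon)$ at a stagnation point where $h_0<\epsilon$. The negative eigenvalue there solves $\lambda'=-\lambda^2-h_0\lambda$ and blows up. Theorem \ref{thm:main}, in contrast, does include the vacuum.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The sufficient condition for \eqref{eq:delta0} follows from \eqref{eq:flock} and from $h_0\geq\kappa$ on $\Omega_0$.

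Fix $a\neq b$ in $\supp\rho_0$, and consider a time interval on which $X(\cdot,t)$ is injective on $\supp\rho_0$. Form $h,R,N,Q$ as in Step \#1 along each of the curves $x_\tau=\tau X_a+(1-\tau)X_b$, and denote their averages over $\tau\in[0,1]$ by a bar. Since $|x_\tau'-\bv_c|\leq V(t)$ for $c\in\supp\rho_0$, \eqref{eq:flock} gives $\int\bar Q\dd t\leq\delta_0$. The fundamental theorem of calculus, applied to $\tau\mapsto\cA(x_\tau,x_\tau',t)$, gives $z_{ab}''=\bar Rz_{ab}-\bar hz_{ab}'$. As $\bar h'=-\Tr\bar R$, this reads
\[
(z_{ab}'+\bar hz_{ab})'=\bar Nz_{ab}.
\]
Thus $z_{ab}=\bar F(t)(a-b)$, where $\bar F$ solves \eqref{eq:ODE} with coefficients $\bar h,\bar N$, and with $E$ equal to the average of $\nabla\bu_0+h_0\II$ over $[a,b]\subset\Omega_0$.

In case (i), $\xi\cdot E\xi\geq\delta_0$ for unit $\xi$, and so $|(p\II+qE)\xi|-q\delta_0\geq p\geq e^{-m_0t}$. By \eqref{eq:byQ} and \eqref{eq:lower},
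\[
|z_{ab}(t)|\geq\min\Big\{\frac{\min_{\Omega_0}h_0-\delta_0}{2m_0},\ e^{-m_0t}\Big\}|a-b| .
\]
In view of \eqref{eq:Lip}, injectivity can never be lost, and this bound holds for all time. Part (ii) follows from the last assertion of Lemma \ref{lem:ODE}, applied to \eqref{eq:F} at the label $x$ with $\delta=\delta_0$.
\end{proof}

\section{Finite-time breakdown: sharpness of the hypotheses}

For $n=1$, the condition $\se_0\geq0$ guarantees regularity for every $\phi$. We now show that the three additional features of Theorem \ref{thm:main}, namely the tail condition, the local variation bound and the window, are forced by the geometry of higher dimensions. Let $\Phi(r):=\int_0^r\phi$.

\begin{thm}[Breakdown in dimension $n\geq2$]\label{thm:sharp}
Let $n\geq2$. In each of the following cases there are smooth data of unit mass, with the stated properties, for which two particle paths issuing from $\{\rho_0>0\}$ collide in finite time.\\
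\textup{(a)} If $\sup_{r>0}\Phi(r)/(r\phi(r))=\infty$, then for every $\theta>0$ the data can be chosen with $|\nabla\bu_0|\leq\theta\,\phi*\rho_0$. This applies whenever $\liminf_{r\to\infty}r|\phi'|/\phi\geq1$.\\
\textup{(b)} If $\phi(r)\to0$ as $r\to\infty$, then for every $\theta>0$ the data can be chosen with $\lmin(S_0)\geq-\theta\,\phi*\rho_0$ and $\nabla\bu_0=O(1/|x|)$ at infinity.\\
\textup{(c)} If $\phi$ is not constant, there is $c_*>0$ such that for every sufficiently small $\theta>0$ the data can be chosen with $\bu_0$ compactly supported, with \eqref{eq:osc}, and with $\se_0\geq c_*\theta\,\phi*\rho_0$.
\end{thm}

\begin{cor}[The critical tail]
Let $n\geq2$, and suppose that $\beta=\lim_{r\to\infty}r|\phi'|/\phi\in[0,\infty]$ exists, as it does for \eqref{eq:power}. There is a $\theta_0>0$ for which \eqref{eq:point} guarantees global regularity if and only if $\beta<1$.
\end{cor}

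This is immediate from Corollary \ref{cor:point} and part (a).

\begin{rmk}[on what is sharp]
The exponent $\beta=1$ in \eqref{eq:power} gives unconditional flocking, and yet it admits no criterion of the form \eqref{eq:point}. Under \eqref{eq:tail} the data in (b) have $\Lambda<\infty$, so \eqref{eq:osc} cannot be omitted from Theorem \ref{thm:main}. By (c), the margin $C_*\theta$ in \eqref{eq:sub} cannot be replaced by $o(\theta)$ for any non-constant $\phi$. We do not determine the best constants or the behavior inside the window. Nor do we treat irregular tails for which \eqref{eq:tail} fails although $\Phi(r)/(r\phi(r))$ is bounded.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In all three examples a light, slightly converging jet leaves a heavy core at rest. It travels into a region where the alignment is too weak to keep it from focusing.

\step{1}{a collision criterion}
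Let $\be_1,\be_2$ be the first two coordinate vectors, and suppose that $r_*,U,\lambda>0$ satisfy
\begin{equation}\label{eq:escape}
\int_{r_*}^{r_*+U/\lambda}\phi(r)\dd r<U .
\end{equation}
Let $\bu_0\in C^\infty\cap W^{1,\infty}$ commute with the reflection $x_2\mapsto-x_2$, vanish near the origin, and equal $U\be_1-\lambda x_2\be_2$ near $r_*\be_1$. Let $\rho_0^\epsilon$ be smooth and even in $x_2$, with mass $1-\epsilon$ in the ball $B_\epsilon(0)$, and with the remaining mass $\epsilon$ in a fixed small open ball about $r_*\be_1$, on which it is positive. We claim that a collision occurs for all small $\epsilon$.

The largest speed $\nu(t)$ among the labels in $B_\epsilon(0)$ satisfies $\nu(0)=0$ and $\nu'\leq2\nu+2\epsilon|\bu_0|_\infty$. Hence, on bounded time intervals, their positions and velocities are $O(\epsilon)$, and
\[
\cA(x,\bv,t)=-\phi(|x|)\bv+O(\epsilon)\qquad\text{uniformly for }|\bv|\leq|\bu_0|_\infty .
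\]
As $\epsilon\to0$, each path therefore converges, locally uniformly in time, to a solution of $x''=-\phi(|x|)x'$. Such a solution moves along a straight line and loses speed at the rate $\phi(|x|)$ per unit length.

The line which starts at $a=r_*\be_1+\eta\be_2$ has direction $U\be_1-\lambda\eta\be_2$, and it meets $\{x_2=0\}$ at $(r_*+U/\lambda)\be_1$. As $\eta\to0$, the integral of $\phi(|x|)$ over this segment tends to the left side of \eqref{eq:escape}. So for a fixed small $\eta>0$ the limiting path reaches the hyperplane with positive speed and enters $\{x_2<0\}$. The path $X_a$ then also enters $\{x_2<0\}$ when $\epsilon$ is small. On the hyperplane it meets its mirror image, which is the path of $r_*\be_1-\eta\be_2$. This proves the claim.

\step{2}{localizing the compression}
Let $\chi$ be a smooth even function, supported in $[-1,1]$, equal to $1$ near $0$ and non-increasing on $\rr_+$, with $|\chi'|\leq2$. For $0<\mu\leq\frac12$ put
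\[
\bu_0:=\bu^\flat-\lambda g\,\be_2,\qquad g(x):=x_2\,\chi\Big(\frac{x_2}{\mu^2}\Big)\chi\Big(\frac{|x-x_2\be_2-r_*\be_1|}{\mu}\Big).
\]
Here $\bu^\flat$ is a smooth field, to be chosen, which commutes with the reflection, vanishes near the origin and equals $U\be_1$ near $r_*\be_1$. The function $g$ is supported within distance $2\mu$ of $r_*\be_1$. It satisfies $|g|\leq\mu^2$ and $-2\leq\partial_2g\leq1$, and the rest of its gradient has length at most $2\mu$. So, for small $\mu$,
\begin{equation}\label{eq:g}
|\nabla\bu_0|\leq3\lambda,\qquad\lmin(S_0)\geq-(1+2\mu)\lambda\qquad\text{on }\supp g,
\end{equation}
and $\nabla\bu_0=\nabla\bu^\flat$ elsewhere. Note also that $\phi*\rho_0^\epsilon\to\phi(|\cdot|)$ uniformly. In each case below, $\epsilon$ is chosen last.

\step{3}{proof of (a)}
Let $\gamma:=\theta/16$. We first find $r_*$ with
\begin{equation}\label{eq:rstar}
\int_{r_*}^{r_*+\Phi(r_*)/\phi(r_*)}\phi<2\gamma\,\Phi(r_*).
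\end{equation}
Suppose there is none. Given $s>0$, choose $r<s$ with $\Phi(s)=(1+\gamma)\Phi(r)$. Then $\int_r^s\phi=\gamma\Phi(r)$, and the failure of \eqref{eq:rstar} at $r$ gives
\[
\gamma\Phi(r)\leq\int_s^{r+\Phi(r)/\phi(r)}\phi\leq\phi(s)\frac{\Phi(r)}{\phi(r)} .
\]
Thus $\phi(r)\leq\phi(s)/\gamma$, and $\gamma\Phi(r)\leq s\phi(r)\leq s\phi(s)/\gamma$. It follows that $\Phi(s)\leq(1+\gamma)\gamma^{-2}s\phi(s)$ for all $s$, contrary to the hypothesis.

Take $\lambda=\theta\phi(r_*)/4$ and $\bu^\flat=f(|x|)\be_1$. Here $f(0)=0$, $f'\in C_c^\infty((0,r_*))$, $0\leq f'\leq\theta\phi/4$, and $U:=f(r_*)\geq\theta\Phi(r_*)/8$. Then $U/\lambda\leq\Phi(r_*)/\phi(r_*)$, so \eqref{eq:rstar} implies \eqref{eq:escape}. By \eqref{eq:g}, $|\nabla\bu_0|\leq\frac78\theta\phi(|x|)$ for small $\mu$. Since $\nabla\bu_0$ has compact support, $|\nabla\bu_0|\leq\theta\,\phi*\rho_0^\epsilon$ for small $\epsilon$.

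Finally, let $\liminf r|\phi'|/\phi\geq1$. For each $\eta>0$ we have $(r\phi)'\leq\eta\phi$ for large $r$, so $r\phi\leq C_\eta+\eta\Phi$. If $\Phi$ is unbounded, this gives $r\phi/\Phi\to0$. If $\Phi$ is bounded, then $r\phi\to0$ by monotonicity, with the same conclusion.

\step{4}{proof of (b)}
Take $r_*=3$ and $\lambda=\theta\phi(3)/2$. Since $\phi\to0$, \eqref{eq:escape} holds for large $U$. Let $\Psi$ be the distance to the cube $[-1,1]^n$, smoothed by a non-negative radial mollifier of radius $\frac12$, and put $\bu^\flat=U\nabla\Psi$. This field vanishes near the origin, equals $U\be_1$ near $3\be_1$, and has gradient $O(1/|x|)$. As $\Psi$ is convex, $S_0\geq0$ outside $\supp g$. On $\supp g$ the required bound follows from \eqref{eq:g} when $\mu$ and $\epsilon$ are small.

\step{5}{proof of (c)}
Fix $r_*>0$ with $4\gamma:=-\phi'(r_*)>0$. Fix also a smooth compactly supported function $0\leq\psi\leq1$, even in $x_2$, which vanishes near $0$ and equals $1$ near $r_*\be_1$. For small $U$ take
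\[
\bu^\flat=U\psi\,\be_1,\qquad\lambda=\phi(r_*)-\gamma U,\qquad\mu=U^2 .
\]
The mean of $\phi$ over $[r_*,r_*+U/\lambda]$ is $\phi(r_*)-2\gamma U/\lambda+o(U)$. This is less than $\lambda$ because $\lambda\leq1$, so \eqref{eq:escape} holds.

On $\supp g$, \eqref{eq:g} gives $\lmin(S_0)+\phi(|x|)\geq\gamma U-O(U^2)$. On the rest of $\supp\psi$ we have $S_0=O(U)$, and outside it $S_0=0$. Since $\phi*\rho_0^\epsilon\leq1$, \eqref{eq:sym} yields $\se_0\geq\frac12\gamma U\,\phi*\rho_0^\epsilon$ everywhere, for small $U$ and then small $\epsilon$. Moreover $|\bu_0|\leq2U$, and within unit distance of $\supp\psi$ we have $\phi*\rho_0^\epsilon\geq c_1$, with $c_1>0$ independent of $U$ and $\epsilon$. Hence \eqref{eq:osc} holds with $\theta=4U/c_1$, and we may take $c_*=\gamma c_1/8$.
\end{proof}

\section{Motsch-Tadmor hydrodynamics}\label{sec:MT}
In the MT model the field in \eqref{eq:Lag} is replaced by
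\[
\cA(x,\bv,t)=\overline\bu(x,t)-\bv,\qquad\overline\bu(x,t):=\frac{\int\phi(|x-X_c|)\bv_c\,\rho_0(c)\dd c}{\int\phi(|x-X_c|)\rho_0(c)\dd c}.
\]
On the convex hull of the flock the denominator is at least $m_0\phi(D(t))$. So the paths with labels in $\supp\rho_0$ again exist globally and satisfy \eqref{eq:Lip}. The model is unchanged when $\rho_0$ is multiplied by a constant, and we normalize $m_0=1$. Then $V'\leq-\phi(D)V$, \cite{MT2014,TT2014}, and \eqref{eq:Dinf}, \eqref{eq:flock} remain valid. We do not claim an analogue of Theorem \ref{thm:main} for this model, but Theorem \ref{thm:general} carries over.

\begin{thm}[Critical threshold for Motsch-Tadmor hydrodynamics]\label{thm:MT}
Let $n\geq1$ and $V_0<\int_{D_0}^\infty\phi$, and assume that
\[
\delta_1:=(D_\infty-D_0)\max_{[0,D_\infty]}\frac{|\phi'|}{\phi}<1 .
\]
\textup{(i)} If $\lmin(S_0)+1\geq\delta_1$ on $\Omega_0$, then the solution is globally regular on the flock.\\
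\textup{(ii)} If $\se(\nabla\bu_0(x)+\II)<-\delta_1$ at some $x\in\supp\rho_0$, then there is no global classical solution.
\end{thm}

\begin{rmk}
The two-dimensional result \cite[Theorem 3.1]{HT2017} assumes $\diver\bu_0\geq-1$, a spectral gap of at most $\frac12$, and $V_0\leq\phi_\infty^2/(4|\phi'|_\infty(1+2\phi_\infty))$. These imply $\lmin(S_0)+1\geq\frac14>\delta_1$, so such data are covered by part (i).
\end{rmk}

\begin{proof}
Differentiating the quotient gives
\[
\nabla\overline\bu(x,t)=\frac{\int\big(\bv_c-\overline\bu(x,t)\big)\otimes\nabla_x\phi(|x-X_c|)\,\rho_0(c)\dd c}{\int\phi(|x-X_c|)\rho_0(c)\dd c}.
\]
Hence $|\nabla\overline\bu|\leq V(t)\max_{[0,D_\infty]}|\phi'|/\phi$ on the convex hull of the flock. For $a,b\in\supp\rho_0$ we have $(z_{ab}'+z_{ab})'=Nz_{ab}$, where $N$ is the average of $\nabla\overline\bu$ over $[X_a,X_b]$. Likewise $(F'+F)'=NF$ with $N=\nabla\overline\bu(X_a,t)$. In both cases $\int|N|\dd t\leq\delta_1$ by \eqref{eq:flock}. Lemma \ref{lem:ODE} applies with $h\equiv1$ and $Q=|N|$. As in the proof of Theorem \ref{thm:general}, it gives
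\[
|z_{ab}(t)|\geq\min\Big\{\frac{1-\delta_1}{1+\delta_1},\ e^{-t}\Big\}|a-b|
\]
in case (i). In case (ii) a global classical solution would have $\det F<0$ at some time, which is impossible.
\end{proof}

\end{document}
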